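\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
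\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\sgn}{sgn}

\title[Resilient Hamiltonicity of random geometric graphs]{On the threshold for resilient Hamiltonicity of random geometric graphs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local resilience of a graph with respect to Hamiltonicity measures the proportion of edges that may be removed at every vertex without destroying all Hamilton cycles. Espuny D\'iaz, Lichev and Wesolek conjectured that it is asymptotically $1/2$ for random geometric graphs. Lang, M\"uyesser, Schacht and Schildkraut proved this on the one-dimensional torus, found that it fails on the two-dimensional torus, and asked for the correct threshold.

First, we identify the threshold, on the torus and in the cube, in every dimension $d$ and for all radii that exceed the connectivity threshold by a large constant factor. It is the optimum of a deterministic extremal problem, given by a continuous form of Hall's condition.

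Second, we estimate this optimum when the radius tends to $0$. On the torus it is $1/2-\Theta(\lambda_d)$ for all $d\geq2$, where $\lambda_d=(2/\e+o(1))^{d/2}$ is an explicit constant. In the cube it is $\e^{-\Theta(d)}$. In both models it equals $1/2$ if and only if $d=1$. We also show that keeping slightly more than half of the edges at each vertex always leaves a cycle through a $(1-\lambda_d)$-proportion of the vertices, where $\lambda_d$ is optimal up to an absolute constant factor for $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

What share of the edges at each vertex of a graph can be discarded before its last Hamilton cycle is lost? To make the question precise, call a spanning subgraph $H$ of a graph $G$ an \emph{$\alpha$-subgraph} if $d_H(v)\geq\alpha d_G(v)$ for all vertices $v$. The \emph{local resilience} of $G$ with respect to an increasing property is the supremum of those $\beta$ for which all $(1-\beta)$-subgraphs of $G$ have the property. By Dirac's theorem~\cite{Dirac}, complete graphs have local resilience $1/2+o(1)$ with respect to Hamiltonicity.

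This paper answers the question for random geometric graphs, a model which goes back to Gilbert~\cite{Gilbert}. Place $n$ independent uniform points in $[0,1]^d$, and join two of them when their Euclidean distance is at most $r$. The resulting graph is denoted by $G_d(n,r)$. The same construction on the torus $\T^d=\R^d/\Z^d$ gives the graph $T_d(n,r)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\subsection{Local resilience and Hamiltonicity}

Sudakov and Vu~\cite{SV} started a general investigation of local resilience, and Lee and Sudakov~\cite{LS} proved that Dirac's constant survives in binomial random graphs: if $p\geq C(\eps)\log n/n$, then a.a.s.\ all $(1/2+\eps)$-subgraphs of $G(n,p)$ are Hamiltonian. Random geometric graphs become Hamiltonian when $r$ is of order $(\log n/n)^{1/d}$ (see~\cite{BBKMW,MPW}), and Frieze~\cite[Problem~43]{Frieze} asked about their resilience. Espuny D\'iaz, Lichev and Wesolek proposed the following answer, together with its analogue for $T_d(n,r)$.

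\begin{conjecture}[{\cite[Conjecture~1.3]{ELW}}]\label{conj:main}
Given $d\geq1$ and $\eps>0$, there is $C>0$ such that, whenever $r\geq C(\log n/n)^{1/d}$, a.a.s.\ all $(1/2+\eps)$-subgraphs of $G_d(n,r)$ are Hamiltonian.
\end{conjecture}

They proved the corresponding statement for connectivity. For Hamiltonicity and $r=o(1)$, they bounded the resilience from below by $1/3$ for $d=1$, by about $0.11$ for $d=2$, and by $(2\pi\e+o(1))^{-d/2}$ for large $d$; see~\cite[Theorems~1.10 and~1.11, Remark~5.4]{ELW}.

The strongest subsequent results are due to Lang, M\"uyesser, Schacht and Schildkraut~\cite{LMSS}. They established an asymptotic Dirac theorem for powers of cycles, which gives the toroidal conjecture for $d=1$. They also found two counterexamples. Conjecture~\ref{conj:main} fails for $d=1$ at a particular constant radius, and its toroidal version fails for $d=2$, by a construction which they attribute to ChatGPT~5.5~Pro. They left open the problem of determining the correct threshold in higher dimensions.

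\subsection{The threshold}

Here is a simple strategy for destroying all Hamilton cycles. Choose disjoint vertex sets $S$ and $T$ with $|S|>|T|$, and delete every edge which meets $S$ but not $T$. The result is a $(1-\beta)$-subgraph provided that each vertex of $S$ has at least a $(1-\beta)$-proportion of its neighbours in $T$, and each vertex outside $T$ has at most a $\beta$-proportion of its neighbours in $S$. We replace $S$ and $T$ by their local densities.

Let $\Omega$ be one of $[0,1]^d$, $\T^d$, $\R^d$ and $\R_+^d=[0,\infty)^d$, and let $r>0$. Write $B(x,r)$ for the closed ball \emph{in $\Omega$}, and write
\[Af(x)\coloneqq\frac{1}{|B(x,r)|}\int_{B(x,r)}f\]
for the average of a function $f$ over this ball.

\begin{definition}\label{def:obstacle}
A pair $(s,t)$ of measurable functions $\Omega\to[0,1]$ with bounded supports is \emph{$\beta$-admissible} if $s+t\leq1$ and
\begin{enumerate}[label=(O\arabic*)]
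\item\label{O1} $At(x)\geq1-\beta$ whenever $s(x)>0$;
\item\label{O2} $As(x)\leq\beta$ whenever $t(x)<1$.
\end{enumerate}
It is a \emph{$\beta$-obstacle} if, in addition, $\int s>\int t$. We let $\beta(\Omega,r)$ be the infimum of all $\beta$ for which a $\beta$-obstacle exists, and set
\[\tau_d\coloneqq\beta(\R^d,1),\qquad\kappa_d\coloneqq\beta(\R_+^d,1).\]
\end{definition}

Constant functions show that $\beta(\Omega,r)\leq1/2$ for the cube and the torus. Our first result says that no strategy does better than the one just described.

\begin{theorem}\label{thm:threshold}
For all $d\geq1$ and $\eps>0$, there is $C>0$ with the following property. Let $r\in[C(\log n/n)^{1/d},\sqrt d]$, let $(G,\Omega)$ be either $(G_d(n,r),[0,1]^d)$ or $(T_d(n,r),\T^d)$, and put $\beta=\beta(\Omega,r)$. Then a.a.s.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item\label{thr1} every $(1-\beta+\eps)$-subgraph of $G$ is Hamiltonian and, more generally, has a cycle of each length $L\in[n/2,n]$ through each vertex;
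\item\label{thr2} some $(1-\beta-\eps)$-subgraph of $G$ has no matching covering $n-1$ or more vertices, and so is not Hamiltonian.
\end{enumerate}
Moreover, $\beta(\T^d,r)\to\tau_d$ and $\beta([0,1]^d,r)\to\kappa_d$ as $r\to0$.
\end{theorem}

Thus, if $(\log n/n)^{1/d}=o(r)$ and $r=o(1)$, the local resilience with respect to Hamiltonicity converges in probability to $\tau_d$ on the torus and to $\kappa_d$ in the cube. The same holds for perfect matchings when $n$ is even. The range of $r$ in Theorem~\ref{thm:threshold} is complete up to the value of $C$, since $G$ is a clique for $r\geq\sqrt d$ and is a.a.s.\ disconnected for $r=o((\log n/n)^{1/d})$.

\subsection{The torus and the cube}

Let $\Lambda(u)$ be the average of $\cos(ux_1)$ over the unit ball of $\R^d$, and set
\[\lambda_d\coloneqq-\min_{u\geq0}\Lambda(u).\]
This is the absolute value of the least eigenvalue of $A$ on $\R^d$. One has $\lambda_2\approx0.1323$, $\lambda_3\approx0.0862$ and $\lambda_d=(2/\e+o(1))^{d/2}$ (see Lemma~\ref{lem:bessel}). We determine the distance between $\tau_d$ and $1/2$ up to an absolute constant factor.

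\begin{theorem}\label{thm:torus}
We have $\tau_1=1/2$. There is an absolute constant $c>0$ such that, for all $d\geq2$,
\[\frac12-\frac{\lambda_d}{2}\leq\tau_d\leq\frac12-c\lambda_d.\]
\end{theorem}

For instance, $\tau_2>0.433$ and $\tau_3>0.456$, and $\tau_d$ tends to $1/2$, whereas the earlier lower bounds tend to $0$. The equality $\tau_1=1/2$ and the failure of the conjecture for $d=2$ should be credited to~\cite{LMSS}, although our proofs do not use that paper's results.

The cube behaves in the opposite way: its boundary makes the resilience exponentially small.

\begin{theorem}\label{thm:cube}
We have $\kappa_1=1/2$. There is an absolute constant $c>0$ such that, for all $d\geq2$,
\[\frac{1-\lambda_d}{1-\lambda_d+2^d(1+\lambda_d)}\leq\kappa_d\leq\min\{\tau_d,\e^{-cd}\}.\]
\end{theorem}

The lower bound exceeds $0.16$ for $d=2$ and is $(1-o(1))2^{-d}$ for large $d$. The upper bound shows that the exponential decay of the bounds in~\cite{ELW} is unavoidable. Together, the three theorems settle Conjecture~\ref{conj:main} for small radii in every dimension.

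\begin{corollary}
When restricted to $r=o(1)$, Conjecture~\ref{conj:main} and its toroidal version are both true for $d=1$ and both false for every $d\geq2$.
\end{corollary}

We do not obtain closed formulae for $\tau_d$ or $\kappa_d$ when $d\geq2$, and the constants $c$ above are not explicit.

\begin{problem}
Determine $\tau_2$ and $\kappa_2$. Do $(1/2-\tau_d)/\lambda_d$ and $\kappa_d^{1/d}$ converge as $d\to\infty$?
\end{problem}

\subsection{Long cycles}

For radii in $[C(\log n/n)^{1/d},r_0]$, it is proved in~\cite[Theorem~1.8]{ELW} that a.a.s.\ all $(1/2+\eps)$-subgraphs of $G_d(n,r)$ have cycles through each vertex of all lengths from a large constant up to $2n/3$. It is conjectured there that $2n/3$ can be replaced by $n$~\cite[Conjecture~1.9]{ELW}. For $d=1$, this follows from their result and Theorems~\ref{thm:threshold} and~\ref{thm:cube}. For $d\geq2$, we find the order of magnitude of the number of vertices that must be left out.

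\begin{theorem}\label{thm:long}
There is an absolute constant $c>0$ such that, for all $d\geq2$ and $\eps>0$, the following holds for some $C,r_0>0$. If $r\in[C(\log n/n)^{1/d},r_0]$ and $G$ is $G_d(n,r)$ or $T_d(n,r)$, then a.a.s.
\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item\label{long1} every $(1/2+\eps)$-subgraph of $G$ has a cycle of each length $L\in[n/2,(1-\lambda_d)n]$ through each vertex;
\item\label{long2} some $(1/2+c\lambda_d)$-subgraph of $G$ has no cycle longer than $(1-c\lambda_d)n$.
\end{enumerate}
\end{theorem}

In particular, $2n/3$ improves to $0.867n$ in the plane and to $0.913n$ in dimension three.

\subsection{More related work}

The plan of our construction of cycles in Section~\ref{sec:ham} is that of~\cite{LMSS}: a reservoir, an absorbing path, and a path cover obtained by stitching matchings together. The authors of~\cite{LMSS} point out that many of their steps carry over to other geometries. The absorbing method comes from R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and absorbers built on odd cycles are standard (see, e.g.,~\cite{FNNPS}). That nearby vertices retain many common neighbours was observed in~\cite{ELW}. Our lower bound on $\tau_d$ is in the spirit of Hoffman's eigenvalue bound, whose continuous versions, with the accompanying Bessel functions, appear in work on measurable chromatic numbers~\cite{BNOV,BDOV}.

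In dimension one, Espuny D\'iaz, Gupta, Mergoni Cecchelli, Parczyk and Sgueglia~\cite{EGMPS} obtained a Dirac-type theorem for powers of paths under a stronger degree condition near the endpoints. The exact conjecture on powers of cycles~\cite[Conjecture~1.13]{ELW} is not addressed here.

\subsection{Paper organisation}

Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:obstacles} relates obstacles to violations of Hall's condition, and Section~\ref{sec:ham} completes the proof of Theorem~\ref{thm:threshold}. Theorems~\ref{thm:torus}, \ref{thm:cube} and~\ref{thm:long} are proved in Sections~\ref{sec:torus}, \ref{sec:cube} and~\ref{sec:long}, respectively.

\section{Notation and preliminary results}\label{sec:prelim}

We write $|\cdot|$ for both cardinality and volume, and $a=b\pm c$ for $|a-b|\leq c$. In a hierarchy of constants, $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$ and of the constants to its right. We always take $n$ sufficiently large. In Sections~\ref{sec:prelim}--\ref{sec:ham} and~\ref{sec:long}, the constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $d$, the space $\Omega$ is the cube or the torus unless stated otherwise, and
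\begin{equation}\label{eq:hierarchy}
1/C\ll\xi\ll\delta\ll\eps,1/d,\qquad C(\log n/n)^{1/d}\leq r\leq\sqrt d,\qquad D\coloneqq r^dn\geq C\log n.
\end{equation}
Statements which do not involve $n$ are valid for all $r\in(0,\sqrt d]$. For $x\in\Omega$ and $0<\rho\leq r$, we have
\begin{equation}\label{eq:balls}
|B(x,r)|=\Theta(r^d)\qquad\text{and}\qquad|B(x,r+\rho)\setminus B(x,r-\rho)|=O(\rho r^{d-1}).
\end{equation}

Partition $\Omega$ into cubical \emph{cells} of side $\lceil\sqrt d/(\delta r)\rceil^{-1}$. Each cell has diameter at most $\delta r$ and volume $\Theta(\delta^dr^d)$. Let $\Gamma$ be the graph on the set $\cQ$ of cells in which cells with a common face are adjacent. It has a Hamilton path. For $K\geq1$, two cells at distance at most $Kr$ are at distance $O(K/\delta)$ in $\Gamma$.

For a finite set $V\subseteq\Omega$, let $G(V,r)$ be the graph on $V$ joining points at distance at most $r$. We call $V$ \emph{$\xi$-uniform} if $|V\cap q|=|q|n\pm\xi D$ for every cell $q$, and \emph{$\xi$-sparse} if $|V\cap q|\leq\xi D$ for every cell $q$. A $2\xi$-uniform set $V$ satisfies $|V\cap q|=(1\pm\delta)|q|n\leq D/2$. For $U\subseteq V$, we then let $f_U\colon\Omega\to[0,1]$ be the function equal to $|U\cap q|/|V\cap q|$ on each cell $q$.

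We use Chernoff's bound in the following form (see~\cite[Section~2.1]{JLR}).

\begin{lemma}\label{lem:chernoff}
If $X$ is a sum of independent random variables with values in $[0,b]$ and $a\in[0,1]$, then $\PP[|X-\EE X|\geq a\EE X]\leq2\exp(-a^2\EE X/(3b))$.
\end{lemma}

There are at most $n$ cells, so a union bound shows that a set of $n$ independent uniform points is a.a.s.\ $\xi$-uniform. This is the only property of the random points that we need.

\begin{lemma}\label{lem:compare}
Let $V$ be $2\xi$-uniform and $G=G(V,r)$.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item\label{cmpa} If $f\colon\Omega\to[0,1]$ is measurable, $\bar f$ is obtained by averaging $f$ over each cell, and $x,x'$ are at distance at most $2\delta r$, then $A\bar f(x)=Af(x')\pm O(\delta)$.
\item\label{cmpb} For $v\in V$ and $U\subseteq V$, we have $d_G(v)=\Theta(D)$ and $|N_G(v)\cap U|/d_G(v)=Af_U(v)\pm O(\delta)$.
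\item\label{cmpc} In a $(1/2+\eps)$-subgraph $H$ of $G$, any two vertices in the same cell or in adjacent cells have at least $\delta D$ common neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'$ be at distance at most $2\delta r$. A cell which meets $B(x,r)\cup B(x',r)$ either lies in both balls or lies in $B(x,(1+4\delta)r)\setminus B(x,(1-4\delta)r)$. By~\eqref{eq:balls}, the cells of the second kind have total volume $O(\delta r^d)$, and so contain $O(\delta D)$ vertices. On every cell $q$ we have $\int_q\bar f=\int_qf$ and $|U\cap q|=(1\pm\delta)n\int_qf_U$. This gives \ref{cmpa} and~\ref{cmpb}. For $u,v$ as in~\ref{cmpc}, it also gives $|N_G(u)\cup N_G(v)|\leq(d_G(u)+d_G(v))/2+O(\delta D)$. Hence
\[|N_H(u)\cap N_H(v)|\geq\eps(d_G(u)+d_G(v))-O(\delta D)\geq\delta D.\qedhere\]
\end{proof}

The \emph{deficiency} $\df(H)$ of a graph $H$ is the maximum of $|S|-|N_H(S)|$ over all independent sets $S$, including the empty set. Every matching and every cycle in $H$ misses at least $\df(H)$ vertices. A \emph{fractional matching} is a function $w\colon E(H)\to[0,1]$ such that $w(v)\coloneqq\sum_{e\ni v}w(e)\leq1$ for every vertex $v$. The next lemma combines the fractional Berge--Tutte formula with the half-integrality of fractional matchings.

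\begin{lemma}[{see~\cite[Chapter~2]{SU}}]\label{lem:tutte}
Every graph $H$ has a fractional matching $w$ with values in $\{0,1/2,1\}$ such that $\sum_vw(v)=|V(H)|-\df(H)$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $w$ be a fractional matching in a bipartite graph, each of whose two sides is partitioned into blocks. Then some matching covers at least $\lfloor\sum_{v\in B}w(v)\rfloor$ vertices of every block $B$.
\end{lemma}

\begin{proof}
Regard $w$ as a flow which passes from a source to nodes representing the left blocks, then to the left vertices, the right vertices, the right blocks and a sink, and finally returns to the source. By the integrality theorem for circulations~\cite[Chapter~11]{Schrijver}, there is an integral circulation obtained by rounding the value on each arc up or down. The edges which carry it form the required matching.
\end{proof}

\section{Obstacles and Hall's condition}\label{sec:obstacles}

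In this section we translate between obstacles and subgraphs of positive deficiency. The difficulty is that the inequalities $|S|>|T|$ and $\int s>\int t$ may hold by a margin smaller than the error of the translation. The following lemma removes this difficulty: a slight increase of $\beta$ buys a surplus proportional to the volume of the region involved.

\begin{lemma}\label{lem:slack}
Let $(s,t)$ be $\beta$-admissible, with $\beta\leq3/5$. Let $\cQ_0$ be the set of cells on which $s$ is not identically zero, and let $Z$ be the union of the cells at distance at most $2r$ from a cell of $\cQ_0$. Then there is a $(\beta+O(\delta))$-admissible pair $(s',t')$, constant on cells and vanishing outside $Z$, with
\[\int(s'-t')\geq\int(s-t)+\delta^{d+2}|Z|.\]
\end{lemma}

\begin{proof}
Let $\bar s,\bar t$ be the cell averages of $s,t$, and let $\cQ_1$ consist of the cells of $\cQ_0$ and their neighbours in $\Gamma$. Define
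\[(s',t')\coloneqq\begin{cases}((1-\delta)\bar s+\delta,(1-\delta)\bar t\,)&\text{on the cells of }\cQ_1,\\(0,\bar t\,)&\text{on the rest of }Z,\\(0,0)&\text{outside }Z.\end{cases}\]
Then $s'+t'\leq1$ and $s'\leq\bar s+\delta$ everywhere, and $t'\geq\bar t-\delta$ on $Z$.

If $s'(x)>0$, then $x$ is within distance $2\delta r$ of a point $x_0$ with $s(x_0)>0$. Hence $B(x,r)\subseteq Z$, and Lemma~\ref{lem:compare}\ref{cmpa} gives $At'(x)\geq At(x_0)-O(\delta)\geq1-\beta-O(\delta)$. Next, suppose that $t'(x)<1$. If $x\notin Z$, then $As'(x)=0$. Otherwise, $x$ lies in a cell of $\cQ_1$ or $\bar t(x)<1$. In both cases $x$ is within distance $2\delta r$ of a point $x_0$ with $t(x_0)<1$, so $As'(x)\leq As(x_0)+O(\delta)\leq\beta+O(\delta)$. This proves admissibility.

Call a cell of $\cQ_1$ \emph{light} if $\bar s\leq2/3$ on it. Passing from $(s,t)$ to $(s',t')$ does not decrease the integral of $s-t$ over any cell, and increases it by at least $\delta|q|/3$ on a light cell $q$. Let $q\in\cQ_0$ and pick $x_0\in q$ with $s(x_0)>0$. By~\ref{O2}, $A\bar s(x_0)\leq3/5+O(\delta)<2/3$, so $\bar s\leq2/3$ on some cell meeting $B(x_0,r)$. Follow a shortest path in $\Gamma$ from $q$ to this cell. The first cell on it with $\bar s\leq2/3$ is either $q$ or is preceded by a cell of $\cQ_0$, so it is light. Thus every cell of $Z$ is at distance $O(1/\delta)$ in $\Gamma$ from a light cell. The light cells therefore have total volume at least $|Z|/O(\delta^{-d})$, which proves the inequality.
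\end{proof}

\begin{lemma}\label{lem:tocont}
Let $V$ be $2\xi$-uniform and let $H$ be a $(1-\beta)$-subgraph of $G(V,r)$. Let $S$ be independent in $H$ and put $T=N_H(S)$. Then $(f_S,f_T)$ is $(\beta+O(\delta))$-admissible and, for every union of cells $Z$ containing $S\cup T$,
\begin{equation}\label{eq:count}
|S|-|T|=n\int(f_S-f_T)\pm O(\xi\delta^{-d})|Z|n.
\end{equation}
In particular, if $\beta\leq\beta(\Omega,r)-\eps/2$, then $\df(H)=0$.
\end{lemma}

\begin{proof}
The sets $S$ and $T$ are disjoint, so $f_S+f_T\leq1$. If $f_S(x)>0$, the cell of $x$ contains a vertex of $S$, all of whose $H$-neighbours are in $T$. If $f_T(x)<1$, the cell of $x$ contains a vertex outside $T$, which has no $H$-neighbour in $S$. So \ref{O1} and~\ref{O2} follow from Lemma~\ref{lem:compare}\ref{cmpa} and~\ref{cmpb}. Each cell $q\subseteq Z$ contributes an error of at most $2\xi D=O(\xi\delta^{-d})|q|n$ to~\eqref{eq:count}.

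Now suppose that $\beta\leq\beta(\Omega,r)-\eps/2$ and $|S|>|T|$. Apply Lemma~\ref{lem:slack} to $(f_S,f_T)$. Its set $Z$ contains $S\cup T$, so~\eqref{eq:count} and $\xi\ll\delta$ show that the resulting pair is a $(\beta+O(\delta))$-obstacle. This contradicts the definition of $\beta(\Omega,r)$.
\end{proof}

\begin{lemma}\label{lem:todisc}
Let $(s,t)$ be a $\beta$-obstacle with $\beta\leq3/5$, and let $V$ be $\xi$-uniform. Then $G(V,r)$ has a $(1-\beta-O(\delta))$-subgraph $H$ with $\df(H)\geq n\int(s-t)+2$.
\end{lemma}

\begin{proof}
Take $s'$, $t'$ and $Z$ from Lemma~\ref{lem:slack}. Choose disjoint sets $S,T\subseteq V$ with $|S\cap q|=\lfloor s'(q)|V\cap q|\rfloor$ and $|T\cap q|=\lceil t'(q)|V\cap q|\rceil$ for every cell $q$, which is possible as $s'+t'\leq1$. Obtain $H$ by deleting all edges which meet $S$ but not $T$. We have $f_S\leq s'$ and $f_T\geq t'$. Also, $s'(v)>0$ for $v\in S$, and $t'(v)<1$ for $v\in V\setminus T$. By admissibility and Lemma~\ref{lem:compare}\ref{cmpb}, every vertex loses at most a $(\beta+O(\delta))$-proportion of its edges. Finally, $S$ is independent in $H$, $N_H(S)\subseteq T$, and
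\[|S|-|T|\geq n\int(s'-t')-O(\xi\delta^{-d})|Z|n\geq n\int(s-t)+\tfrac12\delta^{d+2}|Z|n\geq n\int(s-t)+2,\]
where the last step holds because $Z$ contains a cell and $D$ is large.
\end{proof}

We close the section with the limit $r\to0$. The following \emph{truncation} works in each of our four spaces. Let $P$ be an axis-parallel cube and let $P^+$ be the concentric cube whose side is longer by $2r$. If $(s,t)$ is $\beta$-admissible, except that its supports may be unbounded, then $(s\one_P,t\one_{P^+})$ is $\beta$-admissible. Indeed, $B(x,r)\subseteq P^+$ for $x\in P$, and $A(s\one_P)$ vanishes outside $P^+$.

\begin{proposition}\label{prop:limit}
As $r\to0$, we have $\beta(\T^d,r)\to\tau_d$ and $\beta([0,1]^d,r)\to\kappa_d$. Moreover, $\kappa_d\leq\tau_d\leq1/2$.
\end{proposition}

\begin{proof}
An obstacle in $\R^d$ or $\R_+^d$ has bounded supports. Scaled by a small enough $r$, it becomes an obstacle in the torus or at a corner of the cube, respectively. So the upper limits are at most $\tau_d$ and $\kappa_d$.

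Conversely, let $1/K\ll\delta$ and $r<1/(K+4)$. Take a $\beta$-obstacle in $\Omega$ with $\beta\leq\beta(\Omega,r)+\delta$, and let $s'$, $t'$ and $Z$ be given by Lemma~\ref{lem:slack}. Integrating $\int(s'\one_P-t'\one_{P^+})$ over all translates $P$ of $[0,Kr]^d$ gives
\[(Kr)^d\int s'-((K+2)r)^d\int t'\geq(Kr)^d\bigl(\delta^{d+2}-O(1/K)\bigr)|Z|>0.\]
Hence some truncation of $(s',t')$ is a $(\beta+O(\delta))$-obstacle. The balls centred in $P^+$ lie in a cube of side $(K+4)r<1$. On the torus, this cube lifts to $\R^d$. In $[0,1]^d$, it meets at most one of any two opposite faces, so after reflections we may regard the obstacle as living in $\R_+^d$. Rescaling, we see that $\tau_d$ or $\kappa_d$, respectively, is at most $\beta(\Omega,r)+O(\delta)$. As $\delta$ is arbitrary, the limits follow, and so does $\tau_d\leq1/2$. Translating an obstacle in $\R^d$ far into the orthant gives $\kappa_d\leq\tau_d$.
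\end{proof}

\section{The local resilience with respect to Hamiltonicity}\label{sec:ham}

Our goal here is to show that, above the density $1/2$, deficiency is the only barrier to long cycles. Throughout the section, $V$ is a $\xi$-uniform set of $n$ points and $H$ is a $(1/2+\eps)$-subgraph of $G(V,r)$. A \emph{trimming} of $H$ is obtained by deleting a $\xi$-sparse set of vertices and then at most $\xi D$ edges at each remaining vertex. Each remaining vertex loses $O(\xi\delta^{-d}D)$ edges, so
\begin{equation}\label{eq:trim}
\begin{gathered}\text{a trimming of an $\alpha$-subgraph of $G(V,r)$ is an $(\alpha-\delta)$-subgraph}\\\text{of $G(V',r)$ for some $2\xi$-uniform set $V'$.}\end{gathered}
\end{equation}

\begin{proposition}\label{prop:cycles}
Suppose that every trimming of $H$ has deficiency at most $\mu n$. Then $H$ has a cycle of each length $L\in[n/2,(1-\mu-\delta)n]$ through each vertex. If $\mu=0$, this holds for all $L\in[n/2,n]$.
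\end{proposition}

The proof goes as follows. We set aside a random reservoir, together with a path that can absorb any part of it. We cover the other vertices by paths with few endpoints in each cell, and join these paths through the reservoir in the order given by an Euler tour. We introduce two further constants $\gamma$ and $m\in\mathbb{N}$ with
\[1/C\ll1/m\ll\gamma\ll\xi.\]

\begin{lemma}\label{lem:connect}
Let $Y\subseteq V$ be $\xi$-sparse, and let $x,y$ be distinct vertices whose cells are at distance $j\leq1/\xi$ in $\Gamma$. Then $H$ has an $(x,y)$-path of length $2\max\{j,1\}$ with no internal vertex in $Y$.
\end{lemma}

\begin{proof}
Pick a vertex outside $Y$ in each internal cell of a shortest path in $\Gamma$ between the cells of $x$ and $y$. With $x$ and $y$, these form a sequence in which consecutive vertices have at least $\delta D$ common neighbours, by Lemma~\ref{lem:compare}\ref{cmpc}. Only $O(\xi\delta^{-d}D)$ of those neighbours belong to $Y$ or have been picked already, so we can insert new common neighbours one at a time.
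\end{proof}

\begin{lemma}\label{lem:absorb}
Let $R\subseteq V$ be a $\gamma$-sparse set which meets every cell, and let $v_0\in V\setminus R$. There are a $\xi$-sparse set $W\supseteq R\cup\{v_0\}$ and vertices $a,b$ such that, for every $R'\subseteq R$, the graph $H$ has an $(a,b)$-path with vertex set $W\setminus(R'\cup\{v_0\})$.
\end{lemma}

\begin{proof}
We proceed greedily, always choosing new vertices outside the set $Y$ formed by $R\cup\{v_0\}$ and the vertices chosen so far. Let $v\in R$. Choose a neighbour $p$ of $v$. Lemma~\ref{lem:connect} gives a path
\[p\,a_1\cdots a_j\,p'\,b_j\cdots b_1\,v\]
with $0\leq j=O(1/\delta)$, and then an $(a_i,b_i)$-path $Q_i$ of length $O(\delta^{-2})$ for each $i\in\{1,\dots,j\}$. The two $(p,p')$-paths
\[p\,a_1Q_1b_1\,b_2Q_2a_2\,a_3Q_3b_3\cdots p'\qquad\text{and}\qquad p\,v\,b_1Q_1a_1\,a_2Q_2b_2\,b_3Q_3a_3\cdots p'\]
have the same vertices, except that only the second contains $v$. (For $j=0$ they are $pp'$ and $pvp'$.)

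Order $R$ along a Hamilton path of $\Gamma$, so that consecutive vertices lie in the same cell or in adjacent cells. By Lemma~\ref{lem:connect}, join the vertex $p'$ belonging to each $v\in R$ to the vertex $p$ belonging to its successor by a path of length $O(\delta^{-2})$. Let $W$ be the final set $Y$, let $a$ be the first vertex $p$, and let $b$ be the last vertex $p'$. Choosing one of the two paths for each $v\in R$ gives all the required $(a,b)$-paths.

It remains to check that $Y$ stays $\xi$-sparse. For each $v\in R$ we choose $O(\delta^{-3})$ vertices, all within distance $O(\delta^{-3}r)$ of $v$. So each cell receives $O(\delta^{-4d-3}\gamma D)\leq\xi D$ vertices in total.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $H'$ be a graph on a $2\xi$-uniform set $V'\subseteq V$. Suppose that $H'$ has a fractional matching $w$ with $w(e)\leq1/(\xi^2D)$ for all edges $e$ and $w(v)\geq\xi^2$ for all vertices $v$. Then $H'$ contains a family $\cP$ of disjoint paths, each with at most $m$ vertices, such that every cell contains at most $5D/m$ of their endpoints. The paths cover at least $(1-1/m)\sum_vw(v)$ vertices, and they cover $V'$ if $w(v)=1$ for all $v$.
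\end{lemma}

\begin{proof}
Independently for each vertex $v$, put $v$ into each of the disjoint sets $V_1,\dots,V_m$ with probability $w(v)/m$, and into none of them with probability $1-w(v)$. For a vertex $u$ and an index $i$, the sum
\[\sum_{v\in V_i\cap N_{H'}(u)}\frac{m\,w(uv)}{w(u)w(v)}\]
has mean $1$, and its independent terms are at most $m/(\xi^6D)$. By Lemma~\ref{lem:chernoff} and a union bound, we may fix an outcome in which all these sums are $1\pm1/m$, $|V_i\cap q|\leq D/m$ for all $i$ and all cells $q$, and $\sum_i|V_i|\geq(1-1/m)\sum_vw(v)$.

For $i<m$, the weights $m\,w(uv)/((1+1/m)w(u)w(v))$ form a fractional matching between $V_i$ and $V_{i+1}$ in which every vertex has weight at least $1-2/m$. By Lemma~\ref{lem:round}, there is a matching $M_i$ between $V_i$ and $V_{i+1}$ which misses at most $2|V_j\cap q|/m+1$ vertices of $V_j\cap q$, for $j\in\{i,i+1\}$ and every cell $q$. The union of the matchings $M_i$ partitions $\bigcup_iV_i$ into paths with at most $m$ vertices, possibly trivial. An endpoint lies in $V_1\cup V_m$ or is missed by one of the two matchings at its class. So a cell $q$ contains at most $2D/m+4|V'\cap q|/m+2m\leq5D/m$ endpoints.
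\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Fix a vertex $v_0$ and a length $L$ as in the statement. Include each vertex other than $v_0$ in a set $R$ independently with probability $\gamma$. By Lemmas~\ref{lem:chernoff} and~\ref{lem:compare}\ref{cmpc}, we may fix an outcome in which $\gamma|q|n/2\leq|R\cap q|\leq\gamma D$ for every cell $q$, and any two vertices in the same cell or in adjacent cells have at least $\gamma\delta D/2$ common neighbours in $R$. Take $W$, $a$ and $b$ from Lemma~\ref{lem:absorb}. Put $H'=H-W$ and $V'=V\setminus W$, and note that $|W|=O(\xi\delta^{-d})n<n/2$.

Apply Lemma~\ref{lem:tutte} $k\coloneqq\lfloor\xi D/2\rfloor$ times, starting with $H'$ and deleting the support of each fractional matching once it is found. Each support has maximum degree at most $2$, so we always apply the lemma to a trimming of $H$. The average $w_0$ of the $k$ fractional matchings satisfies $w_0(e)\leq1/k$ and $\sum_vw_0(v)\geq|V'|-\mu n$. If $\mu=0$, then $w_0(v)=1$ for all $v\in V'$, and we set $w=w_0$. Otherwise, set $w(e)=(1-\xi)w_0(e)+\xi/\Delta(H')$ for all $e\in E(H')$. All degrees in $H'$ are $\Theta(D)$, so Lemma~\ref{lem:cover} applies in both cases. Its family $\cP$ covers at least $|V'|-(\mu+\delta)n$ vertices, and covers $V'$ if $\mu=0$. Since the paths have at most $m$ vertices each, there is a subfamily $\cP'\subseteq\cP$ with
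\[L\leq|W|+|V(\cP')|<L+m.\]

Add to $\cP'$ the trivial path $v_0$ and an $(a,b)$-path $P_0$ with vertex set $W\setminus(R\cup\{v_0\})$. Form a multigraph on $\cQ$ with one edge, possibly a loop, joining the cells of the two ends of each of these paths. Let $q_1,q_2,\dots$ be a Hamilton path of $\Gamma$. For $i=1,2,\dots$ in turn, add one or two copies of $q_iq_{i+1}$ so that $q_i$ gets even degree. The last cell then has even degree too. The multigraph is now connected and has maximum degree $O(D/m)$, and it has an Euler tour.

Represent each added edge $qq'$ by a path of length two in $H[R]$ with one end in $q$ and the other in $q'$. The Euler tour orders and orients all our paths cyclically so that each ends in the cell where the next begins. Join each path to the next through a common neighbour in $R$. Every cell is responsible for $O(D/m)$ of the vertices of $R$ used in this paragraph, all within distance $2r$ of it. Hence any ball of radius $r$ contains $O(\delta^{-d}D/m)$ of them. As $1/m\ll\gamma$, they can be chosen greedily to be distinct, and at least $m$ vertices of $R$ remain unused.

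We have obtained a cycle containing $v_0$ and $P_0$. Let $R'$ consist of the vertices of $R$ on this cycle and $|W|+|V(\cP')|-L$ further vertices of $R$, where $\cP'$ denotes the original subfamily. Replacing $P_0$ by an $(a,b)$-path with vertex set $W\setminus(R'\cup\{v_0\})$ gives a cycle of length exactly $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We may assume that $\eps\leq1/10$. Choose constants as in~\eqref{eq:hierarchy} and condition on the vertex set being $\xi$-uniform. A $(1-\beta+\eps)$-subgraph is a $(1/2+\eps)$-subgraph, as $\beta\leq1/2$. By~\eqref{eq:trim} and Lemma~\ref{lem:tocont}, all its trimmings have deficiency $0$, so Proposition~\ref{prop:cycles} gives~\ref{thr1}. For~\ref{thr2}, apply Lemma~\ref{lem:todisc} to a $(\beta+\eps/2)$-obstacle. The limits were found in Proposition~\ref{prop:limit}.
\end{proof}

\section{The torus}\label{sec:torus}

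In this section we prove Theorem~\ref{thm:torus}. We work in $\R^d$ with $r=1$, where $A$ multiplies the function $\e^{\ii\zeta\cdot x}$ by $\Lambda(\lVert\zeta\rVert)$. Put $\nu=d/2$, and write $\nu!$ for the value of the Gamma function at $\nu+1$. Then
\[\Lambda(u)=\nu!\,(2/u)^\nu J_\nu(u),\]
where $J_\nu$ is the Bessel function of the first kind. All facts about $J_\nu$ used below can be found in~\cite[Chapter~9]{AS}. In particular, with $\sigma=(d+1)/2$, there is $b=b(d)>0$ such that
\begin{equation}\label{eq:hankel}
\Lambda(u)=b\,u^{-\sigma}\bigl(\cos(u-\sigma\pi/2)+o(1)\bigr)\qquad\text{as }u\to\infty.
\end{equation}

\begin{lemma}\label{lem:bessel}
Let $u_*$ be the first positive zero of $J_{\nu+1}$. Then $\Lambda(u_*)=-\lambda_d$. As $d\to\infty$, we have $\lambda_d=(2/\e+o(1))^{d/2}$ and $\sup\{|\Lambda(u)|:u\geq\sqrt3u_*\}=o(\lambda_d)$.
\end{lemma}

\begin{proof}
We have $\Lambda'(u)=-\nu!\,(2/u)^\nu J_{\nu+1}(u)$ and $\Lambda''+(d+1)\Lambda'/u+\Lambda=0$. The first identity shows that $\Lambda$ decreases on $[0,u_*]$. The second shows that $\Lambda^2+\Lambda'^2$ is non-increasing, so $|\Lambda(u)|\leq|\Lambda(u_*)|$ for $u\geq u_*$. Since $J_\nu(u_*)=J_{\nu+1}'(u_*)<0$, the minimum of $\Lambda$ is attained at $u_*$.

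By~\cite[9.5.14 and 9.5.18]{AS}, $u_*=(1+o(1))\nu$ and $|J'_{\nu+1}(u_*)|=\Theta(\nu^{-2/3})$. Stirling's formula now gives the estimate for $\lambda_d$. Finally, $|J_\nu|\leq1$, so for $u\geq\sqrt3u_*$ we get $|\Lambda(u)|\leq3^{-\nu/2}\lambda_d/|J_\nu(u_*)|=o(\lambda_d)$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:spectral}
If $s,t\colon\R^d\to[0,1]$ are measurable, have bounded supports and satisfy $s+t\leq1$ and~\ref{O1}, then
\[4(1-\beta)\int s\leq(1+\lambda_d)\int(s+t).\]
In particular, $\tau_d\geq(1-\lambda_d)/2$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, $-\lambda_d\lVert f\rVert_2^2\leq\langle f,Af\rangle\leq\lVert f\rVert_2^2$ for all $f\in L^2(\R^d)$. Also, $(s\pm t)^2\leq s+t$. Therefore
\[4(1-\beta)\int s\leq4\langle s,At\rangle=\langle s+t,A(s+t)\rangle-\langle s-t,A(s-t)\rangle\leq(1+\lambda_d)\int(s+t).\]
For an obstacle we have $\int(s+t)<2\int s$, whence $\beta>(1-\lambda_d)/2$.
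\end{proof}

In dimension one, a direct argument handles the line and the half-line together.

\begin{lemma}\label{lem:dimone}
We have $\kappa_1=\tau_1=1/2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:limit}, it suffices to show that every $(1/2)$-admissible pair $(s,t)$ on $\R_+$ has $\int s\leq\int t$. Let $K$ be the closure of $\{s>0\}$, which we may assume is non-empty. By continuity, $At\geq1/2$ on $K$. Put $x_1=\max K$, and put $x_{i+1}=\max(K\cap[0,x_i-1])$ for as long as this set is non-empty. The intervals $I_i=[x_i-1,x_i]\cap\R_+$ cover $K$, and the intervals $I'_i=[x_i,x_i+1]$ have disjoint interiors. Since $B(x_i,1)=I_i\cup I'_i$ and $|I_i|\leq1$, we have
\[\int_{I_i}t+\int_{I'_i}t\geq\frac{|I_i|+1}{2}\geq|I_i|\geq\int_{I_i}(s+t).\]
Hence $\int_{I'_i}t\geq\int_{I_i}s$, and we sum over $i$.
\end{proof}

\subsection{Upper bounds}

For $g>0$, a \emph{$g$-pattern} is a function $s\colon\R^d\to[0,1]$, given by an absolutely convergent series of exponentials $\e^{\ii\zeta\cdot x}$, whose constant term is at least $1/2+g$ and which satisfies $As(x)\leq1/2-g$ whenever $s(x)>0$. The pair $(s,1-s)$ then satisfies \ref{O1} and~\ref{O2} with $\beta=1/2-g$. The average of $s$ over a cube of side $K$ tends to the constant term as $K\to\infty$. So truncating to such a cube gives a $(1/2-g)$-obstacle $(s',t')$ with
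\begin{equation}\label{eq:surplus}
\int(s'-t')\geq(2g-o(1))K^d.
\end{equation}
The upper bound in Theorem~\ref{thm:torus} thus follows from the next result.

\begin{proposition}\label{prop:pattern}
There is an absolute constant $c>0$ such that a $c\lambda_d$-pattern exists in every dimension $d\geq2$.
\end{proposition}

We give two constructions. The first has the right order of magnitude but needs $d$ to be large, and the second works for every $d\geq2$. Both use the following observation. If $s\geq0$ has constant term $1/2$, $(1+g)s\leq1$, and $As\leq1/2-g$ wherever $s>0$, then $(1+g)s$ is a $(g/2)$-pattern. In the rest of the section, $\mathbb{S}=\R/2\pi\Z$ carries the uniform probability measure.

\begin{lemma}\label{lem:hex}
There is an absolute constant $c>0$ such that a $c\lambda_d$-pattern exists for all sufficiently large $d$.
\end{lemma}

\begin{proof}
Consider the function
\[h(y,z)=\cos y+\cos z+\cos(y+z)=\cos y+2\cos(y/2)\cos(z+y/2)\]
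on $\mathbb{S}^2$. We claim that $\PP[h<0]>1/2$. Given $y\in(-\pi,\pi)$, the probability that $h\geq0$ is $1/2+\pi^{-1}\arcsin k(y)$, where $k(y)$ is $\cos y/(2\cos(y/2))$ truncated to $[-1,1]$. The function $k$ is even. For $0<y<\pi/2$ we have $0<k(y)\leq1/2$ and, since $\sin(y/2)<\cos(y/2)$, also $k(\pi-y)<-k(y)$. Averaging over $y$ proves the claim.

Consequently, there are $a>0$ and a smooth function $F\colon\R\to[0,1-a]$, vanishing on $[-a,\infty)$, such that $f=F\circ h$ has mean $1/2$. By the symmetries of $h$, the Fourier coefficients of $f$ at $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$ are all equal to the same real number $-a'$. We have $a'>0$, because $-3a'=\EE[fh]\leq-a/2$. None of this depends on $d$.

Choose $\zeta_1,\zeta_2\in\R^d$ of length $u_*$ at an angle of $2\pi/3$, and put $s(x)=f(\zeta_1\cdot x,\zeta_2\cdot x)$. The frequency $i\zeta_1+j\zeta_2$ has length $u_*\sqrt{i^2-ij+j^2}$. This equals $u_*$ for the six pairs above and is at least $\sqrt3u_*$ for all other non-zero pairs. As the Fourier series of $f$ converges absolutely, Lemma~\ref{lem:bessel} gives
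\[As(x)=\tfrac12+2a'\lambda_d\,h(\zeta_1\cdot x,\zeta_2\cdot x)+o(\lambda_d)\]
uniformly in $x$. For large $d$, this is at most $1/2-aa'\lambda_d$ wherever $s(x)>0$.
\end{proof}

For a fixed dimension, the higher harmonics of a pattern are no longer negligible, so we make $A$ cancel them. By~\eqref{eq:hankel} and Kronecker's theorem, at high frequencies we can prescribe the phases of the eigenvalues independently in different directions. However, the harmonics of a one-dimensional profile all point in the same direction. We therefore distort the profile along a second coordinate, so that different harmonics are carried, up to a small error, by frequencies in different directions. The error is then levelled out by a slowly varying correction.

\begin{lemma}\label{lem:twist}
For every $d\geq2$, a $g$-pattern exists for some $g>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the profile.} The function $\frac56\one[2\pi/5<|z|\leq\pi]$ on $\mathbb{S}$ has mean $1/2$, and its first two Fourier coefficients are non-zero. Approximating it in $L^1$, we find a smooth even function $F\colon\mathbb{S}\to[0,9/10]$ which has mean $1/2$, vanishes on $[-2\pi/5,2\pi/5]$, and has $\hat F(1),\hat F(2)\neq0$. For $2\pi/5\leq|z|\leq\pi$, we have
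\[\cos z+\tfrac12\cos2z=\cos^2z+\cos z-\tfrac12\leq-0.09.\]
Choose real numbers $b_m=b_{-m}$ for $m\neq0$, with $|b_m|\leq|m|^{-\sigma}$ and $b_m=0$ for $|m|\geq3$, so that $P(z)\coloneqq\sum_{m\neq0}b_m\hat F(m)\e^{\ii mz}$ is a positive multiple of $\cos z+\frac12\cos2z$. Then there is $g_0>0$ such that
\begin{equation}\label{eq:P}
P(z)\leq-3g_0\qquad\text{whenever }F(z)>0.
\end{equation}

\emph{Step 2: separating the harmonics.} Let $k$ be a large integer. For $y\in\mathbb{S}^k$ put $\chi(y)=\sum_{j=1}^k\cos y_j$, and define the smooth function $f(y,z)=F(z+\chi(y))$ on $\mathbb{S}^k\times\mathbb{S}$. For $(p,m)\in\Z^k\times\Z$, we have $\hat f(p,m)=\hat F(m)a_m(p)$, where the $a_m(p)$ are the Fourier coefficients of $\e^{\ii m\chi}$.

Call $p$ \emph{primitive} if its entries have greatest common divisor $1$. For fixed $m\neq0$, we claim that
\begin{equation}\label{eq:primitive}
\eps_m(k)\coloneqq\sum_{p\text{ not primitive}}|a_m(p)|^2\longrightarrow0\qquad\text{as }k\to\infty.
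\end{equation}
Indeed, $|a_m(p)|^2$ is the law of $k$ independent copies of an integer random variable, whose support is the spectrum of $\e^{\ii m\cos y}$. This function has least period $2\pi$, so its spectrum contains a finite set with greatest common divisor $1$. With probability tending to $1$, every member of that set occurs among the $k$ copies. This proves~\eqref{eq:primitive}.

A vector $\rho\in\Q^k$ has at most one representation $\rho=p/m$ with $p$ primitive and $m\geq1$. If it has one, let $\alpha(\rho)$ be a solution, depending only on $m$, of $\cos(m\alpha-\sigma\pi/2)=m^\sigma b_m$. Otherwise, let $\alpha(\rho)=0$. Note that $\alpha(-\rho)=\alpha(\rho)$. For $m\neq0$, define
\[M(p,m)=|m|^{-\sigma}\cos\bigl(|m|\alpha(p/m)-\sigma\pi/2\bigr),\qquad\psi(y,z)=\sum_{m\neq0}\sum_pM(p,m)\hat f(p,m)\e^{\ii(p\cdot y+mz)}.\]
Then $|M(p,m)|\leq1$, the function $\psi$ is real, and $M(p,m)=b_m$ for primitive $p$. We have
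\[|\psi(y,z)-P(z+\chi(y))|\leq E(y)\coloneqq\sum_{m\neq0}|\hat F(m)|\,\Bigl|\sum_p(M(p,m)-b_m)a_m(p)\e^{\ii p\cdot y}\Bigr|.\]
The function $E$ is continuous, since $\sum|\hat f|<\infty$. By the Cauchy--Schwarz inequality and Parseval's identity, its mean is at most $2\sum_{m\neq0}|\hat F(m)|\eps_m(k)^{1/2}$. This tends to $0$ by~\eqref{eq:primitive} and dominated convergence. Fix $k$ so that the mean of $E$ is less than $g_0$. Then there is a real trigonometric polynomial $h$ on $\mathbb{S}^k$ with mean zero and $E\leq h+g_0$. By~\eqref{eq:P},
\begin{equation}\label{eq:psi}
\psi(y,z)-h(y)\leq-2g_0\qquad\text{whenever }f(y,z)>0.
\end{equation}

\emph{Step 3: the slow correction.} Fix $\omega\in\R^k$ with rationally independent coordinates. Choose $\vartheta\in\mathbb{S}^k$ such that
\[M_0(p)\coloneqq|p\cdot\omega|^{-\sigma}\cos\bigl(\sgn(p\cdot\omega)\,p\cdot\vartheta-\sigma\pi/2\bigr)\neq0\qquad\text{for all }p\in\Z^k\setminus\{0\};\]
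almost every $\vartheta$ will do. Let $U(y)=-\sum_{p\neq0}\hat h(p)M_0(p)^{-1}\e^{\ii p\cdot y}$, which is a real trigonometric polynomial. For $\eta>0$ and $\rho\in\Q^k$, put
\[f_\eta(y,z)=(1+2\eta^\sigma U(y))f(y,z),\qquad\ell(\rho)=\sqrt{1+\eta^2(\rho\cdot\omega)^2},\]
\[\Psi_\eta(y,z)=\sum_{m\neq0}\sum_p\ell(p/m)^{-\sigma}M(p,m)\hat f_\eta(p,m)\e^{\ii(p\cdot y+mz)}-h(y).\]
As $\eta\to0$, we have $\hat f_\eta\to\hat f$ in $\ell^1$ and $\ell(\rho)\to1$ for each $\rho$, while $\ell(\rho)\geq1$ always. Hence $\Psi_\eta\to\psi-h$ uniformly. By~\eqref{eq:psi}, for all small $\eta$,
\begin{equation}\label{eq:Psi}
0\leq f_\eta\leq19/20,\qquad\text{and}\qquad\Psi_\eta\leq-3g_0/2\quad\text{wherever }f_\eta>0.
\end{equation}

We claim that, for all but countably many $\eta$, the numbers $\eta\omega_1,\dots,\eta\omega_k$ and $\ell(\rho)$, where $\rho$ runs over $\Q^k$ up to sign, are rationally independent. Each of the countably many possible relations has the form
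\[\eta\,(p\cdot\omega)+\sum_jc_j\sqrt{1+\eta^2t_j^2}=0,\]
with $p\in\Z^k$, finitely many integers $c_j$, and distinct $t_j\geq0$. The left-hand side is analytic in $\eta\in\R$, so a relation which holds for uncountably many $\eta$ holds identically. Its Taylor coefficients then give $p\cdot\omega=0$ and $\sum_jc_jt_j^{2i}=0$ for all $i\geq0$. Thus $p=0$ and, by Vandermonde's determinant, all $c_j$ vanish. This proves the claim. Fix an $\eta$ which satisfies both the claim and~\eqref{eq:Psi}.

\emph{Step 4: choosing the scale.} By Kronecker's theorem and a diagonal argument, there is a sequence of real numbers $N\to\infty$ along which, modulo $2\pi$,
\[N\eta\omega\to\vartheta\qquad\text{and}\qquad N\ell(\rho)\to\alpha(\rho)\quad\text{for every }\rho\in\Q^k.\]
For $N$ in this sequence, define
\[s(x)=f_\eta(N\eta x_1\omega,Nx_2)\qquad(x\in\R^d).\]
This is where we use that $d\geq2$. The term of $f_\eta$ indexed by $(p,m)$ becomes an exponential whose frequency has length $N|m|\ell(p/m)$ if $m\neq0$, and length $N\eta|p\cdot\omega|$ if $m=0$. The terms with $m=0$ add up to $1/2+\eta^\sigma U(y)$. In particular, $s$ has constant term $1/2$.

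By~\eqref{eq:hankel}, the eigenvalue of $A$ on the term $(p,m)$, multiplied by $N^\sigma/b$, converges to $\ell(p/m)^{-\sigma}M(p,m)$ if $m\neq0$, and to $\eta^{-\sigma}M_0(p)$ if $m=0\neq p$. For $m\neq0$, these normalised eigenvalues are bounded uniformly in $N$, $p$ and $m$. For $m=0$, only finitely many terms occur, and their limiting contribution is $-h(y)$ by the choice of $U$. Dominated convergence now gives
\[b^{-1}N^\sigma\bigl(As(x)-\tfrac12\bigr)=\Psi_\eta(N\eta x_1\omega,Nx_2)+o(1)\]
uniformly in $x$. By~\eqref{eq:Psi}, for large $N$ we have $As\leq1/2-g_0bN^{-\sigma}$ wherever $s>0$. Since $s\leq19/20$, a multiple of $s$ is the required pattern.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pattern} and Theorem~\ref{thm:torus}]
Lemma~\ref{lem:hex} proves the proposition for all but finitely many $d\geq2$. Lemma~\ref{lem:twist} covers the remaining dimensions after decreasing $c$. The theorem follows from the proposition, \eqref{eq:surplus} and Lemmas~\ref{lem:spectral} and~\ref{lem:dimone}.
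\end{proof}

\section{The cube}\label{sec:cube}

We now prove Theorem~\ref{thm:cube}. The lower bound comes from reflecting an obstacle in the coordinate hyperplanes.

\begin{lemma}\label{lem:unfold}
If $\beta\in[0,1)$ and $\R_+^d$ has a $\beta$-obstacle, then $2^d\beta/(2^d\beta+1-\beta)\geq\tau_d$.
\end{lemma}

\begin{proof}
Take $r=1$. For $f\colon\R_+^d\to[0,1]$, put $\tilde f(x)=f(|x_1|,\dots,|x_d|)$. Let $x\in\R_+^d$, and let $B$ be its unit ball in the orthant. For $y\in\R_+^d$, let $m(y)$ count the sign changes of $y$ which lie within distance $1$ of $x$. No sign change brings $y$ closer to $x$, so $m$ vanishes outside $B$, and $1\leq m\leq2^d$ on $B$. If $Af(x)\leq\beta$, it follows that the average of $\tilde f$ over the unit ball around $x$ in $\R^d$ is
\[\frac{\int_Bmf}{\int_Bmf+\int_Bm(1-f)}\leq\frac{2^d\beta}{2^d\beta+1-\beta}\eqqcolon\beta'.\]
Applying this to $f=s$ and $f=1-t$ shows that $(\tilde s,\tilde t)$ is a $\beta'$-obstacle in $\R^d$ whenever $(s,t)$ is a $\beta$-obstacle in $\R_+^d$.
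\end{proof}

For the upper bound, we use that in high dimension a random neighbour of a point resembles a Gaussian perturbation, conditioned to stay in the orthant. Such a step pushes coordinates away from $0$ and, for a very spread-out starting distribution, it \emph{decreases} the entropy of each coordinate. Typical points therefore send almost all their edges into a set of exponentially smaller volume.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $X$ have density $f(x)=L^{-1}\e^{-x/L}$ on $\R_+$. Given $X=x$, let $Y$ have density $\varphi(y-x)/\Phi(x)$ on $\R_+$.

\begin{lemma}\label{lem:entropy}
For some $L>0$, there is a probability density $g$ on $\R_+$ such that $\log(g/f)$ is bounded and $\EE[-\log g(Y)]<\EE[-\log f(X)]$.
\end{lemma}

\begin{proof}
Note that $\int_0^\infty\varphi/\Phi=\log2<0.7$ and $f\leq1/L$. Hence $\EE[Y-X]=\EE[\varphi(X)/\Phi(X)]\leq0.7/L$. The density of $Y$ at $y$ is at most $L^{-1}\int_0^\infty\varphi(y-x)\Phi(x)^{-1}\,\mathrm{d}x$, and this integral is continuous in $y$ and equals $\log 2$ at $y=0$. So there is $a>0$ such that $\PP[Y\leq a]\leq0.7a/L$ for all $L$. Put
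\[g=\frac{(1-0.3\cdot\one_{[0,a]})f}{1-0.3\,\PP[X\leq a]}.\]
As $L\to\infty$, we have $\PP[X\leq a]=(1+o(1))a/L$, and therefore
\begin{align*}
\EE[-\log g(Y)]-\EE[-\log f(X)]&=\frac{\EE[Y-X]}{L}+\PP[Y\leq a]\log\frac{10}{7}+\log\bigl(1-0.3\,\PP[X\leq a]\bigr)\\
&\leq\frac aL\Bigl(0.7\log\frac{10}{7}-0.3+o(1)\Bigr).
\end{align*}
This is negative for large $L$, since $0.7\log(10/7)<0.25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Lemma~\ref{lem:dimone} gives $\kappa_1=1/2$, and Proposition~\ref{prop:limit} gives $\kappa_d\leq\tau_d\leq1/2$. The lower bound follows by rearranging the inequality of Lemma~\ref{lem:unfold} and using $\tau_d\geq(1-\lambda_d)/2$. It remains to show that $\kappa_d\leq\e^{-cd}$ for large $d$, since finitely many dimensions can be accommodated by decreasing $c$.

Fix $L$ and $g$ as in Lemma~\ref{lem:entropy}. Write $h=\EE[-\log f(X)]$ and $\EE[-\log g(Y)]=h-4\eta$, so that $\eta>0$. Let $(\mathbf X,\mathbf Y)\in\R_+^d\times\R_+^d$ be formed by $d$ independent copies of $(X,Y)$. The set
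\[T=\Bigl\{y\in\R_+^d:\prod_ig(y_i)\geq\e^{-(h-3\eta)d}\Bigr\}\]
is bounded, and $|T|\leq\e^{(h-3\eta)d}$. The variable $-\log g(Y)$ has finite exponential moments near $0$. So Cram\'er's upper bound gives a constant $c\in(0,\eta]$, independent of $d$, with $\PP[\mathbf Y\notin T]\leq\e^{-4cd}$.

Put $v=\EE[(Y-X)^2]$. The orthant is invariant under scaling, so we may use the radius $r=\sqrt{(v+c)d}$. Let $S$ be the set of all $x\in\R_+^d$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\e^{-(h+\eta)d}\leq\prod_if(x_i)\leq\e^{-(h-\eta)d}$;
\item\label{S2} $\PP\bigl[\lVert\mathbf Y-x\rVert^2=(v\pm c)d\bigm|\mathbf X=x\bigr]\geq1/2$;
\item\label{S3} $\PP[\mathbf Y\notin T\mid\mathbf X=x]\leq\e^{-3cd}$.
\end{enumerate}
By the law of large numbers and Markov's inequality, $\PP[\mathbf X\in S]\to1$ as $d\to\infty$. By~\ref{S1}, the set $S$ is bounded and $|S|\geq\e^{(h-\eta)d}/2$ for large $d$.

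Let $x\in S$. Given $\mathbf X=x$, the density of $\mathbf Y$ on the orthant is $z_x\e^{-\lVert y-x\rVert^2/2}$ for some constant $z_x$. The event in~\ref{S2} places $\mathbf Y$ in $B(x,r)$, at a point where this density is at most $z_x\e^{-(v-c)d/2}$. On all of $B(x,r)$, the density is at least $z_x\e^{-(v+c)d/2}$. Thus \ref{S2} and~\ref{S3} give
\[|B(x,r)|\geq\frac{\e^{(v-c)d/2}}{2z_x}\qquad\text{and}\qquad|B(x,r)\setminus T|\leq\frac{\e^{-3cd}\e^{(v+c)d/2}}{z_x}.\]
For large $d$, the ratio of the second volume to the first is at most $2\e^{-2cd}\leq\e^{-cd}\eqqcolon\beta$.

Take $s=\beta\one_{S\setminus T}$ and $t=\one_T$. We have just checked~\ref{O1}, and \ref{O2} holds because $s\leq\beta$. Finally, as $c\leq\eta$, for large $d$ we have
\[\int s\geq\e^{-cd}\bigl(\tfrac12\e^{2\eta d}-1\bigr)\e^{(h-3\eta)d}>\e^{(h-3\eta)d}\geq\int t.\]
So $(s,t)$ is an $\e^{-cd}$-obstacle.
\end{proof}

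\section{Long cycles}\label{sec:long}

The boundary of the cube affects only $O(r)n$ vertices, so for long cycles the estimates of Section~\ref{sec:torus} apply to both models.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $g=c\lambda_d$ be as in Proposition~\ref{prop:pattern}. We may assume that $\eps\leq\min\{\lambda_d,g\}$. Choose constants as in~\eqref{eq:hierarchy}, let $r_0\ll\eps,1/d$, and condition on the vertex set being $\xi$-uniform. In both models we identify $\Omega$ with the unit cube in $\R^d$, and we put $P=[2r,1-2r]^d$.

For~\ref{long1}, let $H$ be a $(1/2+\eps)$-subgraph, let $S$ be independent in a trimming of $H$, and let $T$ be its neighbourhood in that trimming. By~\eqref{eq:trim} and Lemma~\ref{lem:tocont}, the pair $(f_S,f_T)$ is $(1/2-\eps/2)$-admissible. The functions $s=f_S\one_P$ and $t=f_T$, extended by zero, therefore satisfy~\ref{O1} in $\R^d$ with $\beta=1/2-\eps/2$. After rescaling, Lemma~\ref{lem:spectral} gives $(2+2\eps)\int s\leq(1+\lambda_d)\int(s+t)$. As $\int(s+t)\leq1$, we obtain
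\[\int(s-t)\leq\frac{\lambda_d-\eps}{1+\eps}\int(s+t)\leq\lambda_d-\eps.\]
By~\eqref{eq:count},
\[|S|-|T|\leq\bigl(\lambda_d-\eps+O(r)+O(\xi\delta^{-d})\bigr)n\leq(\lambda_d-\eps/2)n.\]
Now Proposition~\ref{prop:cycles} applies with $\mu=\lambda_d-\eps/2$.

For~\ref{long2}, scale a $g$-pattern by $r$ and truncate it to $P$. By~\eqref{eq:surplus}, if $r_0$ is small enough, this gives a $(1/2-g)$-obstacle $(s,t)$ in $\Omega$ with $\int(s-t)\geq g$. Lemma~\ref{lem:todisc} then provides a $(1/2+g/2)$-subgraph of deficiency at least $gn$. Each of its cycles misses at least $gn$ vertices, so the theorem holds with $c/2$ in place of $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Abramowitz and I.~A. Stegun (eds.), \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, 1964.

\bibitem{BDOV} C.~Bachoc, E.~DeCorte, F.~M. de~Oliveira~Filho and F.~Vallentin, Spectral bounds for the independence ratio and the chromatic number of an operator, \emph{Israel J. Math.} \textbf{202} (2014), 227--254.

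\bibitem{BNOV} C.~Bachoc, G.~Nebe, F.~M. de~Oliveira~Filho and F.~Vallentin, Lower bounds for measurable chromatic numbers, \emph{Geom. Funct. Anal.} \textbf{19} (2009), 645--661.

\bibitem{BBKMW} J.~Balogh, B.~Bollob\'as, M.~Krivelevich, T.~M\"uller and M.~Walters, Hamilton cycles in random geometric graphs, \emph{Ann. Appl. Probab.} \textbf{21} (2011), 1053--1072.

\bibitem{Dirac} G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc. (3)} \textbf{2} (1952), 69--81.

\bibitem{EGMPS} A.~Espuny D\'iaz, P.~Gupta, D.~Mergoni Cecchelli, O.~Parczyk and A.~Sgueglia, Dirac's theorem for graphs of bounded bandwidth, \emph{Electron. J. Combin.} \textbf{33}(1) (2026), P1.21.

\bibitem{ELW} A.~Espuny D\'iaz, L.~Lichev and A.~Wesolek, On the local resilience of random geometric graphs with respect to connectivity and long cycles, arXiv:2406.09921 (2024).

\bibitem{FNNPS} A.~Ferber, R.~Nenadov, A.~Noever, U.~Peter and N.~\v{S}kori\'c, Robust Hamiltonicity of random directed graphs, \emph{J. Combin. Theory Ser. B} \textbf{126} (2017), 1--23.

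\bibitem{Frieze} A.~Frieze, Hamilton cycles in random graphs: a bibliography, arXiv:1901.07139 (2019).

\bibitem{Gilbert} E.~N. Gilbert, Random plane networks, \emph{J. Soc. Indust. Appl. Math.} \textbf{9} (1961), 533--543.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{LMSS} R.~Lang, A.~M\"uyesser, M.~Schacht and C.~Schildkraut, Dirac subgraphs of powers of cycles are Hamiltonian, arXiv:2606.07471 (2026).

\bibitem{LS} C.~Lee and B.~Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} \textbf{41} (2012), 293--305.

\bibitem{MPW} T.~M\"uller, X.~P\'erez-Gim\'enez and N.~Wormald, Disjoint Hamilton cycles in the random geometric graph, \emph{J. Graph Theory} \textbf{68} (2011), 299--322.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} \textbf{15} (2006), 229--251.

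\bibitem{SU} E.~R. Scheinerman and D.~H. Ullman, \emph{Fractional Graph Theory}, Wiley, New York, 1997.

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem{SV} B.~Sudakov and V.~H. Vu, Local resilience of graphs, \emph{Random Structures Algorithms} \textbf{33} (2008), 409--433.

\end{thebibliography}

\end{document}
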